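\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\eu{{\rm Eucl}}
\def\comp{\subset\subset}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}

\title[The sharp $\eps-\eps^\beta$ property]{The sharp $\eps-\eps^\beta$ property with double density, and the optimal regularity of isoperimetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

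\begin{document}

\begin{abstract}
We find the optimal exponent in the $\eps-\eps^\beta$ property for an $\alpha$-H\"older perimeter density, with no upper bound on the volume density. For isotropic densities and $0<\alpha<1$ it is strictly larger than the known one. When the volume density is locally bounded we extend the result to clusters and, for elliptic perimeter densities, we deduce that isoperimetric sets have ${\rm C}^{1,\frac{\alpha}{2-\alpha}}$ reduced boundary. This regularity is optimal too.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$ and write $n=N-1$. A \emph{double density} on $\R^N$ is a pair of lower semi-continuous, locally summable functions $f:\R^N\to(0,+\infty)$ and $h:\R^N\times\S^n\to(0,+\infty)$. It assigns to a Borel set $E$ the volume and the perimeter
\begin{align*}
|E|:=\int_E f(x)\,dx\,, && P(E):=\int_{\partial^*E}h(x,\nu_E(x))\,d\H^n(x)\,.
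\end{align*}
Here $\partial^*E$ is the reduced boundary, $\nu_E$ is the outer normal, and $P(E)=+\infty$ unless $E$ has locally finite perimeter. We write $P(E,A)$ for the integral over $\partial^*E\cap A$, and the subscript $\eu$ marks unweighted quantities. The case $h(x,\nu)=f(x)$ is that of a \emph{single density}. We call $x$ and $\nu$ the \emph{spatial} and the \emph{angular} variable, and we always extend $h$ to a positively $1$-homogeneous function of $\nu\in\R^N$. Both densities are automatically locally bounded away from zero.

A set of finite volume and perimeter is \emph{isoperimetric} if it minimises $P$ among the sets with its volume. To compare such a set with a modification of it, one has to restore the volume and to know the cost of doing so. For Lipschitz data, the variations of Almgren~\cite{Alm} change the volume by $\eps$ at a cost $C|\eps|$. For rougher data, Cinti and Pratelli~\cite{CP} introduced the following notion.

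\begin{defin}[The $\eps-\eps^\beta$ property]\label{def:prop}
Let $\beta\in[0,1]$. A set $E$ of locally finite perimeter has the $\eps-\eps^\beta$ property if to each ball $B$ with $\H^n(B\cap\partial^*E)>0$ there correspond $C,\bar\eps>0$ such that, whenever $|\eps|<\bar\eps$, some set $F$ satisfies
\begin{align}\label{eq:prop}
F\Delta E\comp B\,, && |F|-|E|=\eps\,, && P(F)-P(E)\leq C|\eps|^\beta\,.
\end{align}
Both differences are computed inside $B$.
\end{defin}

Suppose that $f$ and $h$ are locally bounded, and that $h$ is $\alpha$-H\"older in the spatial variable. Then the property is known with
\begin{equation}\label{eq:old}
\beta=\frac{\alpha+(N-1)(1-\alpha)}{\alpha+N(1-\alpha)}\,.
\end{equation}
This was proved in~\cite{CP} for a single density, by Pratelli and Saracco~\cite{PS} for a double density, and recently by Pratelli and Scattaglia~\cite{PSc} for clusters. For $h=h(x)$ it gives the ${\rm C}^{1,\eta}$ regularity of isoperimetric sets with $\eta=\alpha/(2N(1-\alpha)+2\alpha)$, see~\cite{CP,PS}, and~\cite{CP2} for an improvement in the plane. Beck, Cinti and Seis~\cite{BCS} reached $\eta=\alpha/(2-\alpha)$, assuming that $h=h(x)$ and that $f$ is H\"older continuous too. They expected the assumption on $f$ to be unnecessary, and the exponent to be optimal.

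We determine the best exponent in Definition~\ref{def:prop}, and we confirm both expectations. The answer depends on the behaviour of $h$ in the angular variable.

\begin{defin}\label{def:type}
Let $\alpha\in[0,1]$ and $p\in[1,2]$. We say that $h$ is \emph{of type $(\alpha,p)$} if it is locally bounded, it is locally $\alpha$-H\"older in $x$ uniformly in $\nu\in\S^n$, and, in case $p>1$, the gradient $\nabla_\nu h(x,\cdot)$ exists and is bounded in ${\rm C}^{0,p-1}(\S^n)$ locally uniformly in $x$.
\end{defin}

Type $(\alpha,1)$ is exactly the hypothesis on $h$ in~\cite{PS}. Every locally $\alpha$-H\"older density $h=h(x)$, and in particular every such single density, is of type $(\alpha,2)$. No convexity in $\nu$ is required.

\begin{thmmain}[The sharp $\eps-\eps^\beta$ property]\label{thm:A}
Let $h$ be of type $(\alpha,p)$, and let $f$ be any volume density, not necessarily locally bounded. Then every set $E$ of locally finite perimeter has the $\eps-\eps^\beta$ property with
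\begin{equation}\label{eq:beta}
\beta=\beta(N,\alpha,p)=\frac{(N-1)(p-\alpha)+p\alpha}{(N-1)(p-\alpha)+p}\,.
\end{equation}
Moreover, one can take $F\supseteq E$ for $\eps>0$ and $F\subseteq E$ for $\eps<0$. If $\alpha=0$ and $h$ is continuous in $x$, uniformly in $\nu$, then any $C>0$ is admissible, provided $\bar\eps$ is small enough.
\end{thmmain}

For $p=1$ the exponent is~\eqref{eq:old}, and what is new is the inclusion between $E$ and $F$ and the absence of an upper bound on $f$. For $0<\alpha<1$ the exponent is strictly increasing in $p$. For instance, for a single density in the plane it is $\frac{2+\alpha}{4-\alpha}$ instead of $\frac1{2-\alpha}$.

The same improvement holds for clusters. An \emph{$m$-cluster} is a family $\E=(E_1,\dots,E_m)$ of disjoint sets of locally finite perimeter. Following~\cite{PSc}, we set $E_0=\R^N\setminus\bigcup_{i=1}^m E_i$ and $2P(\E)=\sum_{i=1}^mP(E_i)+P(\bigcup_{i=1}^mE_i)$.

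\begin{thmmain}[Clusters]\label{thm:B}
Let $f$ be locally bounded and $h$ of type $(\alpha,p)$, with $\alpha>0$ and $p>1$. Let $\E$ be an $m$-cluster, and $B$ a ball in which $E_0,\dots,E_m$ all have positive volume. Then there are $C,\bar\eps>0$ such that for every $\eps\in\R^m$ with $|\eps|<\bar\eps$ some cluster $\F$ satisfies, for $1\leq i\leq m$,
\begin{align*}
F_i\Delta E_i\comp B\,, && |F_i|-|E_i|=\eps_i\,, && P(\F)-P(\E)\leq C|\eps|^{\beta(N,\alpha,p)}\,.
\end{align*}
\end{thmmain}

In the excluded cases $\alpha=0$ and $p=1$, the exponent~\eqref{eq:beta} is the one in~\cite{PSc}. We do not know whether the bound on $f$ can be dropped for clusters.

We call $h$ \emph{elliptic} if, locally uniformly in $x$, the function $h(x,\cdot)$ is bounded in ${\rm C}^3(\S^n)$ and $\nabla^2_\nu h(x,\nu)\tau\cdot\tau\geq c|\tau|^2$ for $\nu\in\S^n$ and $\tau\perp\nu$, with $c>0$. By $\partial E$ we mean the support of $D\chi_E$.

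\begin{thmmain}[Regularity of isoperimetric sets]\label{thm:C}
Let $0<\alpha<1$ and
\begin{equation}\label{eq:eta}
\eta=\frac{\alpha}{2-\alpha}\,.
\end{equation}
Assume that $f$ is locally bounded, that $h$ is elliptic and of type $(\alpha,2)$, and that $\nabla_\nu h$ is locally $\eta$-H\"older in $x$, uniformly in $\nu$. If $E$ is isoperimetric, then $\partial^*E$ is a ${\rm C}^{1,\eta}$ hypersurface, relatively open in $\partial E$, and $\H^n(\partial E\setminus\partial^*E)=0$.
\end{thmmain}

The assumptions on $h$ hold for every locally $\alpha$-H\"older $h=h(x)$, so the theorem of~\cite{BCS} needs no continuity of $f$. They also hold for the perimeter of an $\alpha$-H\"older Riemannian metric.

\begin{thmmain}[Optimality]\label{thm:D}
Let $N\geq2$ and $0<\alpha<1$.
\begin{enumerate}
\item[(i)] For every $p\in[1,2]$ there are continuous densities $f,h$, with $h$ of type $(\alpha,p)$ and convex in $\nu$, for which the unit ball $E$ is isoperimetric and
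\[
P(F)-P(E)\geq c\,\big||F|-|E|\big|^{\beta(N,\alpha,p)}\qquad\text{whenever } F\Delta E\comp B\,,
\]
for some $c>0$ and some ball $B$ centred on $\partial E$. For $p=2$ one can take a single density.
\item[(ii)] Let $\eta$ be as in~\eqref{eq:eta}. The set $\{\sum_i|x_i|^{1+\eta}<1\}$, whose boundary is not ${\rm C}^{1,\eta'}$ for any $\eta'>\eta$, is isoperimetric for a locally $\alpha$-H\"older single density.
\end{enumerate}
\end{thmmain}

Letting $\alpha\searrow0$ in~(i) shows that~\eqref{eq:beta} is optimal also for $\alpha=0$, while for $\alpha=1$ it equals $1$. Hence the exponent in Theorem~\ref{thm:A} is the best possible for all $N$, $\alpha$ and $p$.

The paper is organised as follows. Section~\ref{sec:sketch} outlines the main argument, and Section~\ref{sec:prel} lists the facts on sets of finite perimeter that we use. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:CD}.

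\subsection{An outline of the proof of Theorem~\ref{thm:A}}\label{sec:sketch}

In~\cite{CP,PS} a piece of boundary of width $a$ is translated by $\delta$. This changes the volume by about $a^n\delta$ and costs about $a^n(\delta^\alpha+\delta/a)$. If one uses a smooth bump of the same size instead, the cost is
\[
(\text{a term linear in the bump})+a^n\big(\delta^\alpha+(\delta/a)^p\big)\,.
\]
Without the first term, the choice $a=\delta^{1-\alpha/p}$ would give~\eqref{eq:beta}. On a rough set the linear term can be large. However, an average of translates of the bump is a function varying on a fixed scale, so the average of the linear term over the position of the bump is harmless. Thus some position is good.

The deformation may also remove parts of $E$, and these can be very heavy if $f$ is unbounded. We therefore deform a subset $W$ which almost minimises $P-\Lambda|\cdot|_\eu$, with $\Lambda\approx\delta^{\alpha-1}$, and we take the union of the deformed set with the original one. Submodularity of the perimeter and the minimality of $W$ show that the union costs no more than the deformation. Such minimising subsets are borrowed from the construction of variational mean curvatures by Barozzi, Gonzalez and Tamanini~\cite{BGT}.

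\subsection{Some facts about sets of locally finite perimeter}\label{sec:prel}

We refer to~\cite{AFP,Mag} for what follows. Let $G,W$ have locally finite perimeter and let $B$ be a ball. The description of the reduced boundaries of unions and intersections~\cite[Theorem~16.3]{Mag} gives, for any Borel $h\geq0$,
\begin{equation}\label{eq:sub}
P(G\cup W,B)+P(G\cap W,B)\leq P(G,B)+P(W,B)\,.
\end{equation}
If $\Phi$ is a diffeomorphism of $\R^N$ equal to the identity outside a compact subset of $B$, the area formula gives
\begin{equation}\label{eq:area}
P(\Phi(W),B)=\int_{\partial^*W\cap B}h\big(\Phi(x),{\rm cof}\,\nabla\Phi(x)\,\nu_W(x)\big)\,d\H^n(x)\,.
\end{equation}
By De Giorgi's theorem, the blow-ups of $W$ at $x\in\partial^*W$ converge in $L^1_{\rm loc}$ to the half-space with outer normal $\nu_W(x)$. By Vol'pert's theorem, almost every section of $W$ by lines or by hyperplanes of a given direction has locally finite perimeter. Its reduced boundary is the section of $\partial^*W$, up to negligible sets, and it is oriented by the projection of $\nu_W$.

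Throughout, $c$ and $C$ are positive constants which may change from line to line.

\section{Proof of the sharp \texorpdfstring{$\eps-\eps^\beta$}{eps-eps beta} property}\label{sec:A}

Fix a ball $B$ and a density $h$ of type $(\alpha,p)$, and let
\[
\omega(r)=\sup\big\{|h(x,\nu)-h(y,\nu)|:\ x,y\in B,\ |x-y|\leq r,\ \nu\in\S^n\big\}\,.
\]
Choose $M\geq1$ such that $\omega(r)\leq Mr^\alpha$ and, for $x\in B$ and $\nu\in\S^n$, one has $f\geq1/M$, $1/M\leq h\leq M$ and, if $p>1$, $\|\nabla_\nu h(x,\cdot)\|_{{\rm C}^{0,p-1}(\S^n)}\leq M$.

Let $W$ have locally finite perimeter, write $\nu=\nu_W$, and let $\mu$ be the restriction of $\H^n$ to $\partial^*W$. Given $e\in\S^n$, we define two linear functionals of $\varphi\in{\rm C}^\infty_c(B)$,
\begin{align*}
v_W(\varphi)&=\int_W\partial_e\varphi\,dx=\int\varphi\,\nu\cdot e\,d\mu\,,\\
\ell_W(\varphi)&=\int\nabla_\nu h(x,\nu)\cdot\big((\partial_e\varphi)\nu-(\nu\cdot e)\nabla\varphi\big)\,d\mu\,,
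\end{align*}
with the convention that $\ell_W=0$ if $p=1$.

\begin{lem}\label{lem:def}
Let $0<\delta\leq b$, with $b=\delta$ if $p=1$. Let $\varphi\in{\rm C}^\infty_c(B)$ satisfy $0\leq\varphi\leq1$ and $|\nabla\varphi|\leq1/(2b)$. For $|t|\leq\delta$ set $\Phi_t(x)=x+t\varphi(x)e$ and $W_t=\Phi_t(W)$. Then $W_t\Delta W\subseteq\spt\varphi$, the map $t\mapsto\chi_{W_t}$ is continuous in $L^1(B)$, and
\begin{gather}
|W_t\cap B|_\eu-|W\cap B|_\eu=t\,v_W(\varphi)\,,\label{eq:vol}\\
|W_t\setminus W|_\eu\leq\int\varphi\,(t\nu\cdot e)^+\,d\mu\,,\qquad |W\setminus W_t|_\eu\leq\int\varphi\,(t\nu\cdot e)^-\,d\mu\,,\label{eq:gainloss}\\
P(W_t,B)-P(W,B)\leq t\,\ell_W(\varphi)+R_W(\varphi)\,,\label{eq:per}
\end{gather}
where $R_W(\varphi)=2\omega(\delta)\mu(\spt\varphi)+2M(\delta/b)^p\mu(\{\nabla\varphi\neq0\})$.
\end{lem}

\begin{proof}
Since $|t\nabla\varphi|\leq1/2$, the maps $\Phi_t$ form a smooth family of diffeomorphisms, equal to the identity outside $\spt\varphi$. This gives the first two claims, and $\det\nabla\Phi_t=1+t\partial_e\varphi$ gives~\eqref{eq:vol}.

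On almost every line parallel to $e$, the set $W$ is a locally finite union of intervals, and $\Phi_t$ is increasing. A point of $W_t\setminus W$ on this line lies between $x$ and $\Phi_t(x)$ for some endpoint $x$ with $t\nu(x)\cdot e>0$. Integrating over the lines gives the first inequality in~\eqref{eq:gainloss}, and the second one follows by passing to complements.

Finally, ${\rm cof}\,\nabla\Phi_t\,\nu=\nu+tw$ with $w=(\partial_e\varphi)\nu-(\nu\cdot e)\nabla\varphi$. The normal part of $\nabla\varphi$ cancels in $w$, whence $|w|\leq|\nabla\varphi|$ and $|tw|\leq\delta/(2b)\leq1/2$. Therefore
\[
h(\Phi_t(x),\nu+tw)\leq h(x,\nu+tw)+2\omega(\delta)\,.
\]
If $p>1$, then $h(x,\nu+tw)\leq h(x,\nu)+t\nabla_\nu h(x,\nu)\cdot w+2M|tw|^p$. If $p=1$, we just use $h(x,\nu+tw)\leq2M$ where $\nabla\varphi\neq0$, and $w=0$ elsewhere. In both cases~\eqref{eq:per} follows from~\eqref{eq:area}.
\end{proof}

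\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\H^n(B\cap\partial^*E)>0$. The first four steps prove the following statement.

\smallskip\noindent\emph{Claim. There are $C>0$ and $a_0\in(0,1]$ with this property. Let $0<\delta\leq a\leq a_0$, set $s=\delta/a$ and $\eps=a^n\delta$, and assume that}
\begin{align}\label{eq:scales}
\delta\leq s^p\,, && \omega(\delta)\leq Ms^p\,.
\end{align}
\emph{Then there is $F\supseteq E$ with $F\setminus E\comp B$, $|F\setminus E|=\eps$ and $P(F,B)-P(E,B)\leq Ca^ns^p$.}

\step{I}{Choice of two almost minimal sets $G$ and $W$.}
Since $D\chi_E$ does not vanish in $B$, there are $e\in\S^n$ and $0\leq\psi\in{\rm C}^\infty_c(B)$ with $\int_E\partial_e\psi=3$. Take an open ball $B'\comp B$ containing $\spt\psi$, and $a_0$ so small that $B_{a_0}(y)\comp B'$ for all $y\in\spt\psi$. In Steps~I--IV the constants $c,C$ depend only on $N,M,B,\psi$ and $P(E,B)$. We shall choose a large $K\geq1$ depending on the same data, and then reduce $a_0$ so that $KMa_0^n\leq1$. Set
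\begin{align*}
\Lambda=\frac{Ks^p}\delta\,, && \tau=s^pa^N\,, && J(A)=P(A,B)-\Lambda|A\cap B|_\eu\,.
\end{align*}
By~\eqref{eq:scales} and since $s\leq1$,
\begin{align}\label{eq:Lambda}
\Lambda\geq K\,, && \Lambda a\leq K\,, && \Lambda M\eps=KMa^ns^p\leq1\,.
\end{align}
The functional $J$ is bounded below. Hence in the class
\[
\mathcal A=\big\{A:\ E\subseteq A\subseteq E\cup B',\ |A\setminus E|\leq\eps\big\}
\]
we can pick $G$ with $J(G)\leq J(E)$ and $J(G)<\inf_{\mathcal A}J+\tau$. Next, in the class
\[
\mathcal B=\big\{A:\ G\setminus B'\subseteq A\subseteq G\big\}
\]
we pick $W$ with $J(W)\leq J(G)$ and $J(W)<\inf_{\mathcal B}J+\tau$. No semi-continuity of $J$ is needed for this. From now on $\mu,v,\ell,R$ refer to $W$.

\step{II}{Estimates on $W$.}
We have $|G\setminus E|_\eu\leq M\eps$. Thus $J(W)\leq J(G)\leq J(E)$ and~\eqref{eq:Lambda} give
\[
P(W,B)+\Lambda|G\setminus W|_\eu\leq P(G,B)\leq P(E,B)+1\,.
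\]
In particular $|W\Delta E|_\eu\leq(P(E,B)+2)/K$. For $K$ large we obtain
\begin{align}\label{eq:W}
\mu(B)\leq C\,, && \int_W\partial_e\psi\,dx\geq2\,.
\end{align}
For $y\in\spt\psi$ the set $W\setminus B_a(y)$ belongs to $\mathcal B$. Comparing it with $W$ we find $P(W,B_a(y))\leq Ca^n+C\Lambda a^N+\tau$, so by~\eqref{eq:Lambda}
\begin{equation}\label{eq:dens}
\mu(B_a(y))\leq CKa^n\qquad\forall\,y\in\spt\psi\,.
\end{equation}

\step{III}{Selection of the position of the bump.}
Let $b=a$ if $p>1$, and $b=\delta$ if $p=1$. Fix $\varphi\in{\rm C}^\infty_c(B_a(0))$ with $0\leq\varphi\leq1/8$, $\varphi=1/8$ on $B_{a-b/2}(0)$, and $|\nabla\varphi|\leq1/(2b)$. Then $I=\int\varphi$ lies between $ca^N$ and $Ca^N$, and in both cases
\begin{equation}\label{eq:shell}
(\delta/b)^p\,|\{\nabla\varphi\neq0\}|_\eu\leq Cs^pa^N\,.
\end{equation}
Write $\varphi_y=\varphi(\cdot-y)$, so that $\int\psi(y)\varphi_y\,dy=\varphi*\psi$. This function is supported in $B$ and satisfies $|\nabla(\varphi*\psi)-I\nabla\psi|\leq CaI$. By linearity and~\eqref{eq:W}, if $a_0$ is small,
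\begin{align*}
\int\psi(y)\,v(\varphi_y)\,dy=v(\varphi*\psi)\geq I\,, && \int\psi(y)\,\ell(\varphi_y)\,dy=\ell(\varphi*\psi)\leq CI\,.
\end{align*}
Moreover, Fubini's theorem, \eqref{eq:scales}, \eqref{eq:W} and~\eqref{eq:shell} give $\int\psi(y)R(\varphi_y)\,dy\leq Cs^pa^N$. Since $\delta\leq s^p$ and $\Lambda\delta=Ks^p$,
\[
\int\psi(y)\Big[\delta\big(\ell(\varphi_y)-\Lambda v(\varphi_y)\big)+R(\varphi_y)\Big]\,dy\leq(C-cK)s^pa^N\leq-2\tau\int\psi(y)\,dy\,,
\]
provided $K$ is large. This fixes $K$. We can then choose $y\in\spt\psi$ such that
\begin{equation}\label{eq:goody}
\delta\big(\ell(\varphi_y)-\Lambda v(\varphi_y)\big)+R(\varphi_y)\leq-2\tau\,.
\end{equation}
For this $y$ we have $R(\varphi_y)\leq CKs^p\mu(B_a(y))$. If $p>1$, this follows from the definition of $R$ and~\eqref{eq:scales}. If $p=1$, then $\ell=0$, and~\eqref{eq:goody} gives $R(\varphi_y)\leq\Lambda\delta\,v(\varphi_y)\leq Ks\,\mu(B_a(y))$.

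Let $W_t$ be the sets given by Lemma~\ref{lem:def} for $\varphi_y$. They satisfy
\[
J(W_t)-J(W)\leq t\big(\ell(\varphi_y)-\Lambda v(\varphi_y)\big)+R(\varphi_y)\,,
\]
and the coefficient of $t$ is negative by~\eqref{eq:goody}. Recalling~\eqref{eq:dens}, we get
\begin{align}\label{eq:path}
J(W_\delta)-J(W)\leq-2\tau\,, && J(W_t)-J(W)\leq CK^2a^ns^p\quad\forall\,t\in[0,\delta]\,.
\end{align}

\step{IV}{Definition of the competitor $F$.}
Set $F_t=G\cup W_t$, so that $F_0=G$ and $E\subseteq F_t\subseteq E\cup B'$. The set $G\cap W_t$ belongs to $\mathcal B$, hence $J(G\cap W_t)\geq J(W)-\tau$. By~\eqref{eq:sub},
\begin{equation}\label{eq:union}
J(F_t)\leq J(G)+J(W_t)-J(G\cap W_t)\leq J(G)+J(W_t)-J(W)+\tau\,.
\end{equation}
By~\eqref{eq:path} we deduce $J(F_\delta)\leq J(G)-\tau<\inf_{\mathcal A}J$. So $F_\delta\notin\mathcal A$, which means that $|F_\delta\setminus E|>\eps$. On the other hand $|F_0\setminus E|\leq\eps$, and $t\mapsto|F_t\setminus E|$ is continuous because $f\in L^1(B)$. Thus $F=F_t$ satisfies $|F\setminus E|=\eps$ for some $t\in[0,\delta)$. By~\eqref{eq:union}, \eqref{eq:path} and~\eqref{eq:Lambda},
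\[
P(F,B)-P(E,B)=J(F)-J(E)+\Lambda|F\setminus E|_\eu\leq(CK^2+1+KM)\,a^ns^p\,.
\]
The Claim is proved.

\step{V}{Choice of the scales and conclusion.}
For $0<\delta\leq a_0$ let $a=\min\{\delta^{1-\alpha/p},a_0\}$. Then $\delta\leq a$ and $s^p\geq\delta^\alpha\geq\delta$, so~\eqref{eq:scales} holds. As $\delta$ varies, $\eps=a^n\delta$ takes all small positive values. Since $a_0\delta^{1-\alpha/p}\leq a\leq\delta^{1-\alpha/p}$, we have
\begin{align*}
\eps\geq a_0^n\,\delta^{n(1-\alpha/p)+1}\,, && a^ns^p\leq a_0^{-p}\,\delta^{n(1-\alpha/p)+\alpha}\,.
\end{align*}
The ratio of the second exponent to the first is~\eqref{eq:beta}, so the Claim gives~\eqref{eq:prop} for $\eps>0$.

Assume now that $h$ is continuous in $x$ uniformly in $\nu$, so that $\omega(r)\to0$ as $r\to0$. Fix any $s\in(0,1)$, and take $a=(\eps/s)^{1/N}$ and $\delta=sa$. For small $\eps$ the Claim applies, and the cost is at most $Ca^ns=Cs^{1/N}\eps^{n/N}$, with $C$ independent of $s$. This proves the last assertion of the theorem for $\eps>0$.

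For $\eps<0$, apply what we have proved to $\R^N\setminus E$ with the density $h(x,-\nu)$, and take the complement of the resulting set.
\end{proof}

\section{The case of clusters}\label{sec:B}

For a cluster several volumes have to be controlled at once. We keep the usual scheme of volume-fixing variations (see~\cite{Alm} and~\cite[Chapter~29]{Mag}), and we replace each variation with one having proportional first-order effects and a very small support.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We take $M$ as in Section~\ref{sec:A}, and such that $f\leq M$ in $B$. Let $\mu$ be the restriction of $\H^n$ to $\bigcup_i\partial^*E_i$, and recall that $\mu$-a.e.\ point belongs to exactly two of the sets $\partial^*E_0,\dots,\partial^*E_m$. Given $\eps\neq0$, put $\eps_0=-\sum_{i=1}^m\eps_i$. Then $(\eps_0,\dots,\eps_m)$ belongs to the space $Z$ of the vectors of $\R^{m+1}$ with zero sum.

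\step{I}{A rough adjustment of the volumes.}
For $0\leq i\leq m$ fix a point $z_i\in B$ at which $E_i$ has density $1$ and $\mu(B_r(z_i))=o(r^n)$. For each $i\geq1$, move a volume $|\eps_i|$ from $E_0$ to $E_i$ if $\eps_i>0$, and from $E_i$ to $E_0$ if $\eps_i<0$. As the pieces given away by a chamber $E_j$ we use its intersections with disjoint annuli centred at $z_j$. These can be taken of radius at most $r=C|\eps|^{1/N}$. The new boundaries lie in the old ones and in a bounded number of spheres. So the required volumes are obtained at a cost at most $Cr^n\leq C|\eps|^{n/N}$.

\step{II}{Choice of the interfaces.}
Join $i,j\in\{0,\dots,m\}$ by an edge if $i\neq j$ and $\H^n(\partial^*E_i\cap\partial^*E_j\cap B)>0$. This graph is connected, since otherwise a union of chambers would have no perimeter in $B$, while being neither null nor of full measure there. Let $(i_k,j_k)$, $1\leq k\leq m$, be the edges of a spanning tree. The vectors $b_k\in Z$ with entry $1$ at $i_k$, entry $-1$ at $j_k$, and $0$ elsewhere form a basis of $Z$.

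Pick $x_k\in\partial^*E_{i_k}\cap\partial^*E_{j_k}\cap B$, let $e_k=\nu_{E_{i_k}}(x_k)$, and let $\lambda_k$ be the restriction of $\mu$ to the complement of
\[
\big\{x\in\partial^*E_{i_k}\cap\partial^*E_{j_k}:\ \nu_{E_{i_k}}(x)\cdot e_k>0\big\}\,.
\]
By differentiation of measures, $\lambda_k(B_r(x_k))=o(r^n)$ for $\H^n$-almost every choice of $x_k$, and we make such a choice. With respect to the direction $e_k$, set
\begin{align*}
v_k=v_{E_{i_k}}\,, && \ell_k=\frac12\Big(\sum_{i=1}^m\ell_{E_i}+\ell_{E_1\cup\dots\cup E_m}\Big)\,.
\end{align*}
By blow-up, a fixed cut-off function rescaled to $B_r(x_k)$ has $v_k\geq cr^n$ for small $r$. Let $\rho=\rho(m,M)>0$ be a small constant, fixed in Step~V. We find disjoint balls $U_k\comp B$, whose closures avoid the points $z_i$, and functions $\psi_k\in{\rm C}^\infty_c(U_k)$ with $0\leq\psi_k\leq1$ and
\begin{align*}
v_k(\psi_k)=\bar v>0\,, && \int\psi_k\,d\lambda_k\leq\rho\bar v\,.
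\end{align*}
Here we have multiplied the $\psi_k$ by constants in $(0,1]$, to make $\bar v$ independent of $k$.

\step{III}{Reduction to an upper density bound.}
Define $\delta$ and $a=\delta^{1-\alpha/p}$ by $a^n\delta=L|\eps|$, where $L\geq1$ is fixed in Step~V. Since $\alpha>0$ and $p>1$, both $a$ and $\delta/a$ tend to $0$ with $\eps$. Take a smooth partition of unity $\{\zeta_q\}_{q\in a\mathbb Z^N}$ with $\spt\zeta_q\subseteq B^q:=B_{Na}(q)$ and $|\nabla\zeta_q|\leq C/a$. Let $I_k$ be the set of those $q$ for which $B^q$ meets $\spt\psi_k$. For small $\eps$, these balls lie in $U_k$.

Suppose that $\mu(B^q)>Ka^n$ for some $q\in\bigcup_kI_k$. Replace the chambers inside $B^q$ with concentric annuli of the same volumes. The perimeter changes by at most $(C-K/M)a^n$. Then apply Step~I, at a cost $C|\eps|^{n/N}\leq Ca^n$. For a large $K$, independent of $\eps$, the total cost is negative and we are done. We can thus assume that
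\begin{equation}\label{eq:cldens}
\mu(B^q)\leq Ka^n\qquad\forall\,q\in\textstyle\bigcup_kI_k\,.
\end{equation}

\step{IV}{Variations with small support.}
Fix $k$. For $w\in[0,1]^{I_k}$ let $\varphi^w=\psi_k\sum_qw_q\zeta_q$, and consider the four linear functions of $w$
\begin{align*}
v_k(\varphi^w)\,, && \ell_k(\varphi^w)\,, && \int\varphi^w\,d\lambda_k\,, && \sum_qw_q\,\mu(B^q)\,.
\end{align*}
The points of $[0,1]^{I_k}$ at which they take the same values as at $w\equiv a^n$ form a non-empty compact convex set. Let $w$ be an extreme point. At most four of its coordinates lie in $(0,1)$, since otherwise one could move these coordinates in two opposite directions without changing the four values. The choice $w\equiv a^n$ corresponds to the function $a^n\psi_k$, and the balls $B^q$ have bounded overlap. So $\varphi_k=\varphi^w$ satisfies
\begin{equation}\label{eq:sparse}
\begin{gathered}
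v_k(\varphi_k)=a^n\bar v\,,\qquad|\ell_k(\varphi_k)|\leq Ca^n\,,\qquad\int\varphi_k\,d\lambda_k\leq\rho a^n\bar v\,,\\
\mu(\spt\varphi_k)\leq\sum_qw_q\,\mu(B^q)+4Ka^n\leq Ca^n\,,
\end{gathered}
\end{equation}
where we used~\eqref{eq:cldens} for the fractional coordinates. Moreover $0\leq\varphi_k\leq1$ and $|\nabla\varphi_k|\leq C/a$.

\step{V}{Conclusion.}
For $t\in[-\delta,\delta]^m$, let $\E_t$ be the image of $\E$ under $x\mapsto x+\sum_kt_k\varphi_k(x)e_k$. For small $\eps$, Lemma~\ref{lem:def} applies in each $U_k$ with $b=ca$. By~\eqref{eq:per} and~\eqref{eq:sparse},
\[
P(\E_t)-P(\E)\leq Ca^n\big(\delta+\delta^\alpha+(\delta/a)^p\big)\leq Ca^n\delta^\alpha=C(L|\eps|)^\beta\,.
\]
The vector of the volume changes is $T(t)=\sum_kT_k(t_k)\in Z$, where $T_k$ is the contribution of $U_k$, and it is continuous in $t$. Let $g_k$ be the entry of $T_k$ of index $i_k$. By~\eqref{eq:vol}, \eqref{eq:gainloss} and~\eqref{eq:sparse},
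\[
\pm g_k(\pm\delta)\geq\Big(\frac1M-M\rho\Big)\delta a^n\bar v\,,
\]
while the entries of $T_k$ of index different from $i_k,j_k$ have modulus at most $M\rho\delta a^n\bar v$. Since the entries add up to zero, $|T_k-g_kb_k|\leq C(m)M\rho\delta a^n\bar v$.

We now fix $\rho$ so small that the $k$-th coordinate of $T(t)$ in the basis $\{b_k\}$ is at least $L|\eps|\bar v/(2M)$ when $t_k=\delta$, and at most $-L|\eps|\bar v/(2M)$ when $t_k=-\delta$. For $L=L(m,M,\bar v)$ large, the number $L|\eps|\bar v/(2M)$ exceeds the moduli of the coordinates of $(\eps_0,\dots,\eps_m)$. By the Poincar\'e--Miranda theorem, $T(t)=(\eps_0,\dots,\eps_m)$ for some $t$, and we take $\F=\E_t$.
\end{proof}

\section{Regularity of isoperimetric sets and optimality of the exponents}\label{sec:CD}

\subsection{Regularity}

The link between Theorems~\ref{thm:A} and~\ref{thm:C} is given by the identities
\begin{align}\label{eq:ident}
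\beta(N,\alpha,2)=\frac{n+2\eta}{n+1+\eta}\,, && \alpha(1+\eta)=2\eta\,.
\end{align}
We use the classical regularity theorem for almost minimisers of elliptic integrands~\cite{Bom,DS,SS}, only for integrands independent of $x$. It is usually stated under a smallness assumption on the excess, which follows from the one below by the density estimates and the compactness theorem in~\cite[Section~2]{DM}.

\begin{thm}\label{thm:std}
Let $h_0=h_0(\nu)$ be elliptic, and let $P_0$ be the corresponding perimeter. There is $\sigma\in(0,1)$, depending only on $N$, on a positive lower bound for $h_0$ on $\S^n$ and on the ellipticity bounds, such that the following holds. Assume that $G$ has finite perimeter in $B_1$, that
\[
P_0(G,B_1)\leq P_0(H,B_1)+\sigma|G\Delta H|_\eu\qquad\text{whenever }G\Delta H\comp B_1\,,
\]
and that $|(G\Delta\{x\cdot\nu<0\})\cap B_1|_\eu\leq\sigma$ for some $\nu\in\S^n$. Then $G$ coincides in $B_\sigma$ with the subgraph, in the direction $\nu$, of a function with ${\rm C}^{1,\sigma}$ norm at most $1/\sigma$.
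\end{thm}

The last step of the next proof follows the comparison method of Giaquinta and Giusti~\cite{GG}, as does~\cite{BCS}. Thanks to Theorem~\ref{thm:A}, the comparison function need not satisfy the volume constraint. This removes the Lagrange multiplier, whose treatment in~\cite{BCS} uses the H\"older continuity of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We write $\beta=\beta(N,\alpha,2)$, and we notice that $\beta>n/N$.

\step{I}{Removal of the volume constraint.}
Let $x_0\in\partial E$. Choose a ball $B$ with $\H^n(B\cap\partial^*E)>0$ and $x_0\notin\overline B$, and then a small ball $U$ centred at $x_0$. The change of volume caused by any modification of $E$ in $U$ can be compensated in $B$ by Theorem~\ref{thm:A}. Since $E$ is isoperimetric and $f$ is bounded in $U$,
\begin{equation}\label{eq:almost}
P(E,U)\leq P(H,U)+C|E\Delta H|_\eu^\beta\qquad\text{whenever }E\Delta H\comp U\,.
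\end{equation}
Let $x\in\partial E$ be near $x_0$, and let $V(r)>0$ be either $|B_r(x)\cap E|_\eu$ or $|B_r(x)\setminus E|_\eu$. Taking $H=E\setminus B_r(x)$ or $H=E\cup B_r(x)$ gives $P_\eu(E,B_r(x))\leq C(V'+V^\beta)$ for almost every small $r$. By the isoperimetric inequality $V^{n/N}\leq C(V'+V^\beta)$, and the last term can be absorbed. Hence, for small $r$,
\begin{align}\label{eq:densE}
P_\eu(E,B_r(x))\leq Cr^n\,, && \min\big\{|B_r(x)\cap E|_\eu,\,|B_r(x)\setminus E|_\eu\big\}\geq cr^N\,.
\end{align}
Thus $E$ has density neither $0$ nor $1$ at any point of $\partial E$, and $\H^n(\partial E\setminus\partial^*E)=0$ by Federer's theorem.

\step{II}{${\rm C}^1$ regularity.}
Let now $x_0\in\partial^*E$. For $x\in\partial E$ near $x_0$, call $\theta(x,r)$ the minimum of $r^{-N}|(E\Delta H)\cap B_r(x)|_\eu$ among the half-spaces $H$ with $x\in\partial H$. Let $h_0=h(x,\cdot)$, and let $\sigma$ be given by Theorem~\ref{thm:std}; it can be taken independent of $x$. Since $h_0$ is convex, there is a minimiser $G$ of
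\[
P_0(G,B_{2r}(x))+\frac\sigma r\,|G\Delta E|_\eu
\]
among the sets with $G\Delta E\subseteq B_r(x)$. After rescaling, $G$ satisfies the minimality assumption of Theorem~\ref{thm:std}. Both $E$ and $G$ have perimeter at most $Cr^n$ in $B_{2r}(x)$. So by~\eqref{eq:almost} and the H\"older continuity of $h$,
\[
\frac\sigma r\,|G\Delta E|_\eu\leq P_0(E,B_{2r}(x))-P_0(G,B_{2r}(x))\leq C\big(r^{n+\alpha}+r^{N\beta}\big)\,.
\]
Therefore $|G\Delta E|_\eu\leq Cr^{N(1+2\kappa)}$ for some $\kappa=\kappa(N,\alpha)>0$. By~\eqref{eq:densE}, there is $x'\in\partial G$ with $|x-x'|\leq Cr^{1+2\kappa}$.

If $r$ is small and $\theta(x,r)\leq\sigma/2$, then Theorem~\ref{thm:std} applies to $G$ in $B_r(x)$. Using the tangent half-space to $G$ at $x'$, translated by $x-x'$, we get
\begin{equation}\label{eq:flat}
\theta(x,r^{1+\kappa})\leq C\big(r^{\kappa\sigma}+r^\kappa+r^{N\kappa}\big)\leq Cr^{\kappa\sigma}\leq\frac\sigma2\,.
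\end{equation}
Since $\theta(x_0,r)\to0$, there is a small $r_1$ such that $\theta(x,r)\leq\sigma/2$ for all $r\in[r_1^{1+\kappa},r_1]$ and all $x\in\partial E$ close enough to $x_0$. Iterating~\eqref{eq:flat}, for these $x$ and all small $r$ we find $\theta(x,r)\leq Cr^{\kappa'}$, with $\kappa'=\kappa\sigma/(1+\kappa)$.

Comparing dyadic radii, we see that the optimal half-spaces at $x$ converge at the rate $r^{\kappa'}$ to one with normal $\nu(x)$. Comparing the limit half-spaces at $x$ and $y$ in $B_{|x-y|}(y)$ gives
\[
|\nu(x)-\nu(y)|+\frac{|(y-x)\cdot\nu(x)|}{|y-x|}\leq C|y-x|^{\kappa'}\,.
\]
By Whitney's extension theorem, near $x_0$ the set $\partial E$ is contained in a ${\rm C}^1$ hypersurface. The function $\chi_E$ is a.e.\ constant on each side of it, and the two constants differ because $x_0\in\partial E$. Hence, in suitable coordinates, $E$ coincides in a small cylinder around $x_0$ with the subgraph of a ${\rm C}^1$ function $u$.

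\step{III}{The optimal exponent.}
Let $\mathcal L(x,\xi)=h(x,(-\xi,1))$ for $\xi\in\R^n$. Take a small disc $D_r=D_r(z)\subseteq\R^n$, with $z$ near the projection of $x_0$. Let $\xi_r$ be the mean of $\nabla u$ on $D_r$, let $o(r)$ be a modulus of continuity of $\nabla u$, and set
\[
\Theta(r)=\int_{D_r}|\nabla u-\xi_r|^2\,.
\]
Let $\mathcal L_0=\mathcal L((z,u(z)),\cdot)$, and let $Q$ be its second-order Taylor polynomial at $\xi_r$. By ellipticity and homogeneity, $Q$ is uniformly convex and $|\mathcal L_0(\xi)-Q(\xi)|\leq C|\xi-\xi_r|^3$ on $\R^n$.

Let $v$ minimise $\int_{D_r}Q(\nabla v)$ in $u+W^{1,2}_0(D_r)$, and set $w=v-u$. The function $v$ solves a linear elliptic equation with constant coefficients. By the maximum principle, its subgraph is admissible in~\eqref{eq:almost}. By the Calder\'on--Zygmund estimates, $\|\nabla v-\xi_r\|_{L^q(D_r)}\leq C\|\nabla u-\xi_r\|_{L^q(D_r)}$ for $q=2,3$. Consequently
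\begin{equation}\label{eq:comp1}
c\int_{D_r}|\nabla w|^2\leq\int_{D_r}\big(Q(\nabla u)-Q(\nabla v)\big)\leq\int_{D_r}\big(\mathcal L_0(\nabla u)-\mathcal L_0(\nabla v)\big)+Co(r)\Theta(r)\,.
\end{equation}
For $y\in D_r$ write $\bar u=(y,u(y))$ and $\bar v=(y,v(y))$. We split the last integrand as
\[\begin{split}
\big[\mathcal L(\bar u,\nabla u)-\mathcal L(\bar v,\nabla v)\big]&+\big[\mathcal L(\bar v,\nabla v)-\mathcal L(\bar u,\nabla v)\big]\\
&+\big[\mathcal L(\bar u,\nabla v)-\mathcal L_0(\nabla v)-\mathcal L(\bar u,\nabla u)+\mathcal L_0(\nabla u)\big]\,.
\end{split}\]
By~\eqref{eq:almost}, the integral of the first bracket is at most $C(\int|w|)^\beta$. The second bracket is at most $C|w|^\alpha(1+|\nabla v|)$. The third one is at most $Cr^\eta|\nabla w|$, by the assumption on $\nabla_\nu h$.

Define $Y\geq0$ by $\int_{D_r}|\nabla w|^2=r^{n+2\eta}Y^2$. The inequalities of Poincar\'e and H\"older, together with $\int_{D_r}|\nabla v|^2\leq Cr^n$, give
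\begin{gather*}
\int_{D_r}|w|\leq Cr^{n+1+\eta}Y\,,\qquad\int_{D_r}|\nabla w|\leq Cr^{n+\eta}Y\,,\\
\int_{D_r}|w|^\alpha(1+|\nabla v|)\leq Cr^{n+\alpha(1+\eta)}Y^\alpha\,.
\end{gather*}
By~\eqref{eq:ident} the three contributions carry the same power of $r$, and~\eqref{eq:comp1} becomes
\[
r^{n+2\eta}Y^2\leq Cr^{n+2\eta}\big(Y^\beta+Y^\alpha+Y\big)+Co(r)\Theta(r)\,.
\]
Young's inequality yields $\int_{D_r}|\nabla w|^2\leq Cr^{n+2\eta}+Co(r)\Theta(r)$. Combining this with the interior decay estimate for $\nabla v$, we obtain
\[
\Theta(\varrho)\leq C\Big[\Big(\frac\varrho r\Big)^{n+2}+o(r)\Big]\Theta(r)+Cr^{n+2\eta}\qquad\forall\,0<\varrho\leq r\,.
\]
Since $\Theta$ is non-decreasing, $o(r)\to0$ and $\eta<1$, the iteration lemma~\cite[Lemma~III.2.1]{Gia} gives $\Theta(\varrho)\leq C\varrho^{n+2\eta}$ for small $\varrho$, uniformly in $z$. By Campanato's theorem, $u\in{\rm C}^{1,\eta}$.
\end{proof}

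\subsection{Optimality}

The exponent~\eqref{eq:eta} is known to be optimal for unconstrained scalar problems, see~\cite{Phi} and the discussion in~\cite{BCS}. To obtain actual isoperimetric sets we use a calibration. For the related subject of variational mean curvatures of ${\rm C}^{1,\eta}$ domains we refer to~\cite{SSc}.

\begin{lem}\label{lem:cal}
Let $0<\alpha<1$, let $\eta$ be as in~\eqref{eq:eta}, and let $\gamma$ be a norm on $\R^N$ which is locally ${\rm C}^{1,\eta}$ outside the origin. Then $E=\{\gamma<1\}$ is isoperimetric for a locally $\alpha$-H\"older single density $g$, with $g=1$ on $\partial E$ and $g(x)\geq1+|\gamma(x)-1|^\alpha|x|$.
\end{lem}

\begin{proof}
Write $d=|\gamma-1|$ and $\nu_0=\nabla\gamma/|\nabla\gamma|$. Let $\nu_r$ be the standard mollification of $\nu_0$ at scale $r$, and let $A(x,r)=\nu_r(x)/|\nu_r(x)|$. For $x$ near $\partial E$ and $r$ small,
\begin{align*}
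|A-\nu_0|\leq Cr^\eta\,, && |\nabla_xA|+|\partial_rA|\leq Cr^{\eta-1}\,, && \partial_rA\cdot A=0\,.
\end{align*}
In particular $|\partial_rA\cdot\nu_0|\leq Cr^{2\eta-1}$. Set $r(x)=d(x)^{1/(1+\eta)}$ and $Y(x)=A(x,r(x))$, with $Y=\nu_0$ on $\partial E$. Outside $\partial E$ the vector $\nabla r$ is parallel to $\nu_0$ and $|\nabla r|\leq Cr^{-\eta}$, so
\[
|\Div Y|\leq Cr^{\eta-1}=Cd^{\alpha-1}\,.
\]
We multiply $Y$ by a cut-off function equal to $1$ near $\partial E$ and supported in a small neighbourhood of it. This gives a continuous field on $\R^N$, still called $Y$, with $|Y|\leq1$, $Y=\nu_E$ on $\partial E$, and $|\Div Y|\leq C_1\gamma d^{\alpha-1}$ outside $\partial E$.

For constants $L\geq K\geq\max\{1,C_1/\alpha\}$ define
\begin{align*}
u=\begin{cases}Kd^\alpha&\text{in }E\,,\\ e^{L(d^\alpha+d)}-1&\text{outside }E\,,\end{cases} && X=Y+u\,x\,, && g=1+u\,|x|\,.
\end{align*}
Then $|X|\leq g$, and $g$ has the stated regularity and bounds. Since $x\cdot\nabla\gamma=\gamma$, in $E$ we have
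\[
\Div X\leq NK+(C_1-K\alpha)\gamma d^{\alpha-1}\leq NKg\,.
\]
Outside $\overline E$ we have $\gamma\geq\max\{1,c|x|\}$, so for $L$ large
\[
\Div X\geq(L\alpha-C_1)\gamma d^{\alpha-1}+L\gamma(1+u)\geq NKg\,.
\]
The field $X$ is continuous across the ${\rm C}^1$ hypersurface $\partial E$. Hence its distributional divergence is the pointwise one, which is locally summable.

Let now $|F|=|E|$ and $P(F)<+\infty$. Apply the Gauss--Green formula on $F$ to $X$ times a cut-off function at scale $R$. The term containing the gradient of the cut-off is at most $C|F|/R$, because $|X|\leq g$. Letting $R\to\infty$,
\[
P(F)\geq\int_F\Div X\geq\int_E\Div X+NK\big(|F\setminus E|-|E\setminus F|\big)=P(E)\,.\qedhere
\]
\end{proof}

The second ingredient is a geometric inequality of Gagliardo--Nirenberg type. We write $\nu=(\nu',\nu_N)\in\R^n\times\R$.

\begin{lem}\label{lem:GN}
Let $0<\alpha<1$ and $1\leq p\leq2$. For every bounded set $G\subseteq\R^N$ of finite perimeter,
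\[
|G|_\eu^{\beta(N,\alpha,p)}\leq C(N,\alpha,p)\,D\,,\qquad\text{where }D=\int_{\partial^*G\setminus\{x_N=0\}}\big(|x_N|^\alpha+|\nu_G'|^p\big)\,d\H^n\,.
\]
\end{lem}

\begin{proof}
For $t>0$ let $\Sigma_t=\partial^*G\cap\{|x_N|>t\}$, so that $\H^n(\Sigma_t)\leq Dt^{-\alpha}$. Let $S(r)=\H^n(G\cap\{x_N=r\})$. Since $G$ is bounded, for almost every $r$ this section is covered, up to a negligible set, by the vertical projection of $\Sigma_{|r|}$. Hence $S(r)\leq D|r|^{-\alpha}$, and in particular we can assume $D>0$. The isoperimetric inequality in $\R^n$, the coarea formula and H\"older's inequality give
\[
c\int_{\{|r|>t,\ S(r)>0\}}S(r)^{\frac{n-1}n}\,dr\leq\int_{\Sigma_t}|\nu_G'|\,d\H^n\leq D^{\frac1p}(Dt^{-\alpha})^{1-\frac1p}\,.
\]
Splitting $\int S\,dr$ at $|r|=t$, we get
\[
|G|_\eu\leq CDt^{1-\alpha}+C(Dt^{-\alpha})^{\frac1n}\,Dt^{-\alpha+\frac\alpha p}\,.
\]
If $t$ is defined by $D=t^{n(1-\alpha/p)+\alpha}$, both terms are multiples of $t^{n(1-\alpha/p)+1}=D^{1/\beta}$.
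\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For~(ii), apply Lemma~\ref{lem:cal} to $\gamma(x)=(\sum_i|x_i|^{1+\eta})^{1/(1+\eta)}$. Near $e_N=(0,\dots,0,1)$ the boundary is the graph of $(1-\sum_{i<N}|x_i|^{1+\eta})^{1/(1+\eta)}$, which is not ${\rm C}^{1,\eta'}$ for any $\eta'>\eta$.

For~(i), let $g$ be given by Lemma~\ref{lem:cal} for the Euclidean norm. Set $f=g$ and
\[
h(x,\nu)=\begin{cases}g(x)|\nu|&\text{if }p=2\,,\\ g(x)\big(|\nu|^p+|x\wedge\nu|^p\big)^{1/p}&\text{if }1\leq p<2\,.\end{cases}
\]
This is a norm in $\nu$, and it is of type $(\alpha,p)$. We have $h\geq g|\nu|$, with equality for $x\in\partial E$ and $\nu=\nu_E(x)$, so the unit ball $E$ is isoperimetric. Write $\hat x=x/|x|$, and let $\nu^\tau$ be the component of $\nu$ orthogonal to $x$. For $x\in B_{1/2}(e_N)$ and $\nu\in\S^n$,
\[
h(x,\nu)-\hat x\cdot\nu\geq c\big(\big||x|-1\big|^\alpha+|\nu^\tau|^p\big)\,,
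\]
where for $p=2$ we used $1-\hat x\cdot\nu\geq|\nu^\tau|^2/2$.

Let $F$ have finite perimeter, with $F\Delta E\comp B_{1/2}(e_N)$, and set $V=|F\Delta E|_\eu$. In this ball $0\leq\Div\hat x\leq2n$, so the Gauss--Green formula gives
\[
P(F)-P(E)\geq c\int_{\partial^*F\cap B_{1/2}(e_N)}\big(\big||x|-1\big|^\alpha+|\nu_F^\tau|^p\big)\,d\H^n-2nV\,.
\]
The map $\Psi(x)=(x'/|x|,|x|-1)$ is a diffeomorphism of $\{x_N>0\}$ onto its image, and it sends spheres centred at the origin into horizontal hyperplanes. Let $G=\Psi(F\Delta E)$. Outside $\{x_N=0\}$, the set $\partial^*G$ is the image of $\partial^*F\setminus\partial E$, and $|\nu_G'|\leq C|\nu_F^\tau|$ at corresponding points. By Lemma~\ref{lem:GN},
\[
P(F)-P(E)\geq cV^\beta-2nV\,.
\]
Since $\beta<1$, the last term is absorbed if $F\Delta E\comp B$ for a small enough ball $B$ centred at $e_N$. Finally $\big||F|-|E|\big|\leq CV$, and~(i) follows.
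\end{proof}

\end{document}
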